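\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Decomposable functions and generalized matrix functions on arbitrary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a continuous complex function on a topological semigroup, which need not be commutative or have a unit. We show that $f(x_1\cdots x_n)$ is decomposable for some $n\ge2$ exactly when $f$ vanishes on a power of the kernel of a continuous finite dimensional representation. If there is a unit, we determine the least number of terms within a factor of $2$ in general, and exactly under a condition that always holds in the commutative case. For Abelian groups we find all such functions for each prescribed $n$.
\end{abstract}

\section{Introduction and main results}

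Let $X$ be a nonempty set and $n\ge2$. We say that $F\colon X^n\to\C$ is \emph{decomposable of order $k$} if $F=u_1v_1+\dots+u_kv_k$, where for each $i$ the variables can be split into two nonempty groups so that $u_i$ is a function of the first group and $v_i$ is a function of the second. No regularity is required of the factors. In combinatorics the least such $k$ is called the partition rank of $F$ \cite{N}.

Let $G$ be a topological semigroup and $C(G)$ the space of continuous complex functions on $G$. For which $f\in C(G)$ is $f(x_1\cdots x_n)$ decomposable? For $n=2$ this is the Levi-Civita equation, whose solutions are called matrix functions. For arbitrary $n$, and $G$ with unit, Shulman \cite[Theorem 6]{Sh} found a necessary condition: \emph{the translates of $f$ by any finitely generated subsemigroup span a finite dimensional space.} This condition is not sufficient. Laczkovich \cite[Theorem 1]{L} treated the commutative case. For an Abelian group his theorem says that \emph{$f(x_1+\dots+x_n)$ is decomposable for some $n$ if and only if $f$ is a generalized exponential polynomial}, that is, a finite sum $\sum p_jm_j$. Here the $m_j$ are exponentials (nonzero continuous multiplicative functions), and the $p_j$ are generalized polynomials. A continuous $p$ is a generalized polynomial of degree less than $t$ if all its differences $\Delta_{h_1}\cdots\Delta_{h_t}p$ vanish.

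We give a necessary and sufficient condition on every semigroup. By a \emph{representation} we mean a multiplicative map $\pi$ from $G$ to the algebra of complex $d\times d$ matrices, where $1\le d<\infty$. Functions and representations are extended linearly to the semigroup algebra $\C[G]$, and $I_\pi\subset\C[G]$ denotes the kernel of $\pi$. We call $f\in C(G)$ a \emph{generalized matrix function} if it vanishes on $I_\pi^t$ for some continuous representation $\pi$ and some $t\ge1$. For $t=1$ we get the linear combinations of the entries of $\pi$. For the trivial representation of an Abelian group we get the generalized polynomials.

\begin{theorem}\label{t1}
Let $G$ be any topological semigroup and let $f\in C(G)$. Then $f(x_1\cdots x_n)$ is decomposable for some $n\ge2$ if and only if $f$ is a generalized matrix function.
\end{theorem}

Theorem \ref{t1} adds something even for commutative semigroups, where exponentials may have zeros. On $(\{0,1,2,\dots\},+)$ the indicator functions $\chi_j$ of the points satisfy
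$$\chi_1(x+y)=\chi_1(x)\chi_0(y)+\chi_0(x)\chi_1(y).$$
But $\chi_1$ is not a generalized exponential polynomial, since such a function, if zero for large $x$, is zero for all $x\ge1$. So \cite[Theorem 1]{L}, which is stated for commutative semigroups with unit, needs a restriction such as the absence of zeros of exponentials. (The proof of \cite[Lemma 5]{L} divides by them.)

We turn to the order of the decomposition, and assume that $G$ has a unit. Put $A=\C[G]$. Modules are unital right modules. The rule $(f\cdot a)(x)=f(ax)$ makes $C(G)$ an $A$-module, and we write $V_f=f\cdot A$. A representation $\pi$ is \emph{irreducible} if $\pi(A)$ is the full matrix algebra. By Burnside's theorem these representations correspond to the finite dimensional simple modules.

A \emph{chain} in a module $M$ consists of submodules $M=M_0\supset M_1\supset\dots\supset M_t=0$ and irreducible representations $\pi_1,\dots,\pi_t$ such that $M_{i-1}I_{\pi_i}\subset M_i$. The \emph{layer} $M_{i-1}/M_i$ is then a direct sum of $\mu_i$ copies of $\pi_i$, where $0\le\mu_i\le\infty$. Writing $d_i=\dim\pi_i$, we define
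$$\delta(M)=\min\sum_{i=1}^t d_i\min(\mu_i,d_i),\qquad \delta(f)=\delta(V_f).$$
The minimum is over all chains, and is $\infty$ if there is none.

\begin{theorem}\label{t2}
Let $G$ have a unit, and let $0\ne f\in C(G)$ satisfy $\delta(f)<\infty$. Then $f(x_1\cdots x_n)$ is decomposable of order $\delta(f)$ for every $n>\delta(f)$.
\end{theorem}

\begin{proof}
Take a chain in $V_f$ that attains the minimum and has no zero layers, so that $t<n$. Put $\phi_0=f$. We define $\phi_i\in M_i$ and $\psi_i\in M_{i-1}$, depending on $x_1,\dots,x_i$, such that $\phi_{i-1}\cdot x_i=\phi_i+\psi_i$.

If $\mu_i\le d_i$, fix a linear complement of $M_i$ in $M_{i-1}$, and let $\psi_i$ be the component of $\phi_{i-1}\cdot x_i$ in it. If $\mu_i>d_i$, choose elements $e_{jl}\in A$ that $\pi_i$ maps to the matrix units, and put $\psi_i=\sum_{j,l}\pi_i(x_i)_{jl}\,\phi_{i-1}\cdot e_{jl}$. In this case $\phi_i\in M_i$ because $x_i-\sum\pi_i(x_i)_{jl}e_{jl}\in I_{\pi_i}$. Since $\phi_t=0$, we obtain
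$$f(x_1\cdots x_n)=\sum_{i=1}^t\psi_i(x_{i+1}\cdots x_n).$$
In the first case the $i$th summand is a sum of $d_i\mu_i$ products that separate $x_1,\dots,x_i$ from $x_{i+1},\dots,x_n$. In the second it is a sum of $d_i^2$ products that separate $x_i$ from the other variables.
\end{proof}

The \emph{constituents} of a module are the isomorphism classes of its simple subquotients. We call a module \emph{balanced} if it has a chain and is a finite direct sum of submodules such that no two summands share a constituent, and within each summand all constituents of dimension greater than $1$ have the same dimension.

\begin{theorem}\label{t3}
Let $G$ have a unit, let $0\ne f\in C(G)$, and suppose that $f(x_1\cdots x_n)$ is decomposable of order $k$ for some $n\ge2$. Then $\delta(f)\le 2k-1$. If $V_f$ is balanced, then $\delta(f)\le k$.
\end{theorem}

Thus the least order, taken over all $n$, lies between $(\delta(f)+1)/2$ and $\delta(f)$, and it equals $\delta(f)$ in the balanced case. We have not been able to decide whether it always equals $\delta(f)$.

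Here are three balanced examples. If $G$ is commutative, all irreducible representations are one dimensional. On an Abelian group the least order for $\sum p_jm_j$, with distinct $m_j$ and nonzero $p_j$, is $\sum(1+\deg p_j)$, which is the upper bound of \cite[Theorem 2]{L}. If $G$ is a finite group, then $V_f$ is cyclic and completely reducible, and the least order is $\dim V_f$ for every $n\ge2$. For $n=3$ and the indicator of the unit this is known \cite[Appendix B]{B}. Finally, fix $d\ge2$ and $\mu\ge1$, and let $f=z$ on the group of block matrices
$$\begin{pmatrix}1&*&z\\0&g\otimes 1_\mu&*\\0&0&1\end{pmatrix}\qquad(g\in GL_d(\C)).$$
Then $V_f$ is the module of row vectors. It has a unique maximal submodule, of codimension $1$, and a unique minimal one, of dimension $1$. The least order is therefore $2+d\min(\mu,d)$, whereas for $n=2$ it is $2+d\mu$.

Our last result concerns the number of variables. By \cite[Theorem 2]{L}, every $n\ge 2$ with $n>\max\deg p_j$ is admissible for $\sum p_jm_j$. Fewer variables may suffice, and the exact condition is as follows.

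\begin{theorem}\label{t4}
Let $G$ be a topological Abelian group, let $f\in C(G)$, and fix $n\ge2$. Then $f(x_1+\dots+x_n)$ is decomposable if and only if $f$ is a linear combination of products $m\,p_1\cdots p_r$ $(r\ge0)$, where $m$ is an exponential and the $p_j$ are nonconstant generalized polynomials with
$$\sum_{j=1}^r(\deg p_j-1)\le n-2.$$
\end{theorem}

For instance, take $q=\sum t_i^2$ on the discrete group of finitely supported integer sequences, and let $r\ge1$. We shall see that $q(x_1+\dots+x_n)^r$ is decomposable precisely for $n\ge r+2$, while the degree condition asks for $n\ge2r+1$.

The induction on $n$ in Section 3 is a form of Shulman's argument. The idea of driving it by a lemma on subspaces of finite codimension is taken from \cite[Lemma 8]{L}. The main new step is to prove such a lemma in the presence of representations of higher dimension (Lemmas \ref{lcyc} and \ref{lkey}).

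\section{Lemmas}

In this section $A$ is any complex algebra with unit; chains and balanced modules are defined as before. We use three costs for a layer:
$$c_\ell(d,\mu)=d\min(\mu,1),\qquad c_\gamma(d,\mu)=\sum_{0\le j<\min(\mu,d)}(d-j),$$
and $c_\delta(d,\mu)=d\min(\mu,d)$. For $\Phi\in\{\ell,\gamma,\delta\}$, let $\Phi(M)$ be the minimum of $\sum c_\Phi(d_i,\mu_i)$ over all chains in $M$. A chain is \emph{optimal} if it attains this minimum and has no zero layers. The \emph{type} of a chain is the sequence of pairs $(\pi_i,\mu_i)$, with the $\pi_i$ taken up to equivalence. Note that $\ell(M)$ is the least value of $d_1+\dots+d_t$ for which $MI_{\pi_1}\cdots I_{\pi_t}=0$. An empty product of ideals means $A$.

\begin{lemma}\label{lbasic}
Let $M$ be a module and $\Phi\in\{\ell,\gamma,\delta\}$.
\begin{enumerate}[{\rm (i)}]
\item For any chain in $M$, the constituents of $M$ are the $\pi_i$ with $\mu_i>0$.
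\item If $N$ is a submodule, then $\Phi(N)\le\Phi(M)\le\Phi(N)+\dim M/N$.
\item If $M\ne0$ has a chain, then $\delta(M)<2\gamma(M)$.
\item Suppose that $M$ has a chain and is a finite direct sum of submodules $M^{(s)}$, no two of which share a constituent. Then $N=\bigoplus(N\cap M^{(s)})$ for every submodule $N$, and $\Phi(M)=\sum\Phi(M^{(s)})$. In particular, submodules of balanced modules are balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple module annihilated by a product of ideals is annihilated by one of them; this gives (i). For (ii), intersect a chain in $M$ with $N$, or put a composition series of $M/N$ in front of a chain in $N$. For (iii), observe that $c_\gamma(d,\mu)=\nu(2d-\nu+1)/2>\nu d/2$ when $\nu=\min(\mu,d)\ge1$.

In (iv) the annihilators of different summands contain products of disjoint sets of maximal ideals, so they are comaximal. By the Chinese remainder theorem, the projections onto the summands are induced by elements of $A$. Hence every submodule splits. A chain in $M$ then splits into chains in the summands, each nonzero layer belonging to just one of them. Conversely, chains in the summands can be concatenated.
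\end{proof}

\begin{lemma}\label{lell}
Let $V$ be a linear subspace of codimension at most $p$ in a module $M$. If $\ell(vA)\le q$ for every $v\in V$, then $\ell(M)\le p+q$.
\end{lemma}

\begin{proof}
Let $V'\subset V$ be a subspace such that $V'A$ has finitely many constituents. These give finitely many products $I_{\pi_1}\cdots I_{\pi_t}$ with $\sum d_i\le q$, and every $v\in V'$ is annihilated by one of them. A complex vector space is not a finite union of proper subspaces. So a single product annihilates $V'$ and, being an ideal, also $V'A$. Thus $\ell(V'A)\le q$, and $V'A$ has at most $q$ constituents.

A constituent of a sum of submodules is a constituent of one of them. Hence the argument applies to every finite dimensional $V'$, and it follows that $VA$ has at most $q$ constituents. We may therefore take $V'=V$. Since $\dim M/VA\le p$, Lemma \ref{lbasic}(ii) finishes the proof.
\end{proof}

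In the next two lemmas $M$ is finite dimensional. Replacing $A$ by its quotient by the annihilator of $M$, we may assume that $A$ is finite dimensional too. Let $J$ be its radical. Then
\begin{equation}\label{etop}
M/MJ=\bigoplus_\pi M/MI_\pi,\qquad M/MI_\pi\cong\C^{\mu_\pi}\otimes\C^{d_\pi},
\end{equation}
where $d_\pi=\dim\pi$. We view the last space as the $\mu_\pi\times d_\pi$ matrices, on which $a\in A$ acts as right multiplication by $\pi(a)$. By Nakayama's lemma, $M$ is cyclic if and only if $\mu_\pi\le d_\pi$ for all $\pi$.

The optimal chains in submodules of $M$ have finitely many types. The chains of a given type, in all submodules together, form a Zariski closed subset of a flag variety of $M$. Flag varieties are projective. Hence, for every $q$, \emph{the submodules $N$ of a given dimension with $\Phi(N)\le q$ form a closed subset of the Grassmannian, and their union is closed in $M$.}

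\begin{lemma}\label{lcyc}
Let $M$ be finite dimensional and not cyclic. Suppose that $\Phi=\gamma$, or that $\Phi=\delta$ and $M$ is balanced. Then $\Phi(N)=\Phi(M)$ for some proper submodule $N$.
\end{lemma}

\begin{proof}
Fix $\pi$ with $\mu=\mu_\pi>d=d_\pi$. For a subspace $X\subset\C^\mu$, let $N(X)\subset M$ be the preimage of $X\otimes\C^d$ under $M\to M/MI_\pi$. We use the following observation. Given chains in submodules $N'$ and $N''$ with the same sequence $\pi_1,\dots,\pi_t$, their termwise sums and intersections are chains in $N'+N''$ and $N'\cap N''$ with that sequence. Counting dimensions, we see that the multiplicities of these four chains satisfy
\begin{equation}\label{emod}
\mu_i^++\mu_i^-=\mu_i'+\mu_i''.
\end{equation}

\emph{The case $\Phi=\gamma$.} Let $g(j)$ be the maximum of $\gamma(N(X))$ over all $X$ of dimension $j$. It is attained on a nonempty open subset of the Grassmannian. Let $0<j<\mu$. As flag varieties are irreducible, there are subspaces $X^-\subset X^+$ of dimensions $j-1$ and $j+1$ attaining $g(j-1)$ and $g(j+1)$. Infinitely many subspaces lie strictly between them. So we can choose two of these, $X'\ne X''$, such that $N(X')$ and $N(X'')$ have optimal chains of the same type $(\pi_i,\mu_i)$. The sum of these modules is $N(X^+)$ and their intersection is $N(X^-)$. By \eqref{emod} and the concavity of $c_\gamma$ in its second variable,
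$$g(j+1)+g(j-1)\le\sum_i\bigl(c_\gamma(d_i,\mu_i^+)+c_\gamma(d_i,\mu_i^-)\bigr)
\le2\sum_ic_\gamma(d_i,\mu_i)\le2g(j).$$
The increments of $c_\gamma(d_i,\cdot)$ are $d_i,d_i-1,\dots,1,0,0,\dots$. So equality in the middle requires, for each $i$, that $\mu_i^+=\mu_i^-$ or that both are at least $d_i$. In that event $c_\gamma(d_i,\mu_i^+)=c_\gamma(d_i,\mu_i)$ for all $i$, and $g(j+1)\le g(j)$. We have proved that
$$g(j+1)>g(j)\quad\Longrightarrow\quad g(j)-g(j-1)>g(j+1)-g(j).$$
If $g(\mu)>g(\mu-1)$, this yields $g(1)-g(0)\ge\mu>d$, contrary to Lemma \ref{lbasic}(ii). Hence $g(\mu-1)=g(\mu)=\gamma(M)$.

\emph{The case $\Phi=\delta$.} By Lemma \ref{lbasic}(iv) it suffices to treat the summand containing $\pi$. So we assume that all constituents of dimension greater than $1$ have the same dimension. Suppose that $\delta(N(X))<\delta(M)$ for every hyperplane $X$. Sort the nonzero linear forms on $\C^\mu$ according to the type of an optimal chain in $N(X)$, where $X$ is the kernel. One of the finitely many classes spans the dual space. Thus there are hyperplanes $X_1,\dots,X_\mu$ with zero intersection such that the modules $N_j=N(X_j)$ have optimal chains of one type $(\pi_i,\mu_i)_{i\le t}$.

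Put $T=\{i:\mu_i<d_i\}$ and $b=\sum_{i\notin T}d_i^2$. If $i\in T$, then $d_i>1$, so $d$ divides $d_i$. For a submodule $N$, let $\rho(N)$ be the least total dimension of the layers indexed by $T$, over all chains in $N$ with the sequence $\pi_1,\dots,\pi_t$. Such chains exist, because $M=N_1+N_2$ has one. The values of $\rho$ are multiples of $d$, and $\delta(N)\le b+\rho(N)$, with equality for $N=N_j$. Therefore $\rho(M)\ge\rho(N_j)+d$. By \eqref{emod},
$$\rho(N'+N'')+\rho(N'\cap N'')\le\rho(N')+\rho(N'').$$
Apply this to $N'=N_1\cap\dots\cap N_{j-1}$ and $N''=N_j$, whose sum is $M$, for $j=2,\dots,\mu$. We get $\rho(MI_\pi)\le\rho(N_1)-(\mu-1)d$. Consequently
$$\delta(M)\le d^2+\delta(MI_\pi)\le d^2+\delta(N_1)-(\mu-1)d\le\delta(N_1),$$
a contradiction.
\end{proof}

We now need two classical theorems. By Borel's theorem, a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point \cite[Theorem 10.4]{Bo}. By Flanders' theorem \cite{F}, if $\mu\le d$, then a linear space of complex $\mu\times d$ matrices of rank at most $r$ has dimension at most $rd$.

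\begin{lemma}\label{lkey}
Let $M$ be finite dimensional. Suppose that $\Phi=\gamma$, or that $\Phi=\delta$ and $M$ is balanced. If $V\subset M$ is a linear subspace of codimension at most $p$ and $\Phi(vA)\le q$ for every $v\in V$, then $\Phi(M)\le p+q$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, the case $M=0$ being trivial. If $M$ is not cyclic, take $N$ from Lemma \ref{lcyc} and apply the induction hypothesis to $V\cap N\subset N$. So let $M$ be cyclic.

The set $W=\{v\in M:\Phi(vA)\le q\}$ is the union of the submodules $N$ with $\Phi(N)\le q$, so it is closed. It is invariant under the invertible elements of $A$. Hence the connected unipotent group $1+J$ acts on the projective variety of subspaces of dimension $\dim V$ contained in $W$. Replacing $V$ by a fixed point, we may assume that $VJ\subset V$.

If $VA\ne M$, apply the induction hypothesis to $V\subset VA$, where the codimension is at most $p-\dim M/VA$, and then use Lemma \ref{lbasic}(ii). So let $VA=M$. Then $MJ=VJ\subset V$.

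Let $r_\pi$ be the largest rank of a matrix in the image of $V$ in the summand $M/MI_\pi$ of \eqref{etop}. A generic $v\in V$ attains all these ranks at once. Put $N=vA+MJ$. Since $\mu_\pi\le d_\pi$, Flanders' theorem gives
$$\dim V/MJ\le\sum_\pi r_\pi d_\pi=\dim N/MJ,$$
so $\dim M/N\le p$. If $a\in A$ is invertible and $z\in MJ$, then $va+z=(v+za^{-1})a\in W$. Such elements are dense in $N$, and hence $N\subset W$. If $N=M$, then $W$ contains a generator of $M$, so $\Phi(M)\le q$. Otherwise the induction hypothesis, with codimension $0$, gives $\Phi(N)\le q$, and thus $\Phi(M)\le p+q$.
\end{proof}

The last lemma is needed only for Theorem \ref{t4}. It uses the substitution device of \cite{Sh} and \cite{L}; related rewritings of decompositions appear in \cite{K}.

\begin{lemma}\label{lres}
Let $F\colon X^n\to\C$ be decomposable. For $\emptyset\ne E\subsetneq\{1,\dots,n\}$, let $S_E$ be the span of the functions obtained from $F$ by fixing all $x_i$ with $i\notin E$. Then $F$ is a finite sum of products $\prod_{E\in\mathcal P}u_E$, where $\mathcal P$ is a partition of $\{1,\dots,n\}$ into at least two blocks and $u_E\in S_E$.
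\end{lemma}

\begin{proof}
We start from such a sum in which each $u_E$ is an arbitrary function of the variables indexed by $E$. Call $E$ bad if some factor $u_E$ is not in $S_E$, and take a bad $E$ of largest size. Write $F=\sum u_iv_i+H$, where $H$ collects the products not having $E$ as a block, the $u_i$ are the factors with block $E$, and the $v_i$ are the products of the remaining factors. After discarding some $v_i$ and changing the $u_i$, we may assume that the $v_i$ are linearly independent. There are then linear combinations $\lambda_i$ of point evaluations in the variables outside $E$ such that $u_i=\lambda_iF-\lambda_iH$.

Here $\lambda_iF\in S_E$. A product in $H$ having a block that strictly contains $E$ also contributes an element of $S_E$, since that block is not bad. Every other product contributes a sum of products whose blocks are proper subsets of $E$. After we substitute these expressions for the $u_i$, the set $E$ is no longer bad, and any new bad set is smaller. So the process terminates.
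\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t3}}

Let $v$ be an element of a module over a complex algebra $A$ with unit. Say that $v$ is \emph{killed by $k$ forms} if, for some $n\ge0$, there are $k$ multilinear forms, each in a nonempty subset of the variables $a_1,\dots,a_n\in A$, such that $va_1\cdots a_n=0$ whenever all these forms vanish.

\begin{lemma}\label{lforms}
If $v$ is killed by $k$ forms, then $\ell(vA)\le k$. If, in addition, $vA$ is finite dimensional, then $\gamma(vA)\le k$, and if it is also balanced, then $\delta(vA)\le k$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the invariant in question. We use induction on $n$. If $n=0$, then $v=0$. Otherwise, suppose that exactly $p$ of the forms involve only $a_1$, and let $U\subset A$ be their common kernel. For $a\in U$, substituting $a_1=a$ in the other forms shows that $va$ is killed by $k-p$ forms in $a_2,\dots,a_n$. Hence $\Phi(vaA)\le k-p$. Since $vU$ has codimension at most $p$ in $vA$, Lemma \ref{lell} or Lemma \ref{lkey} applies.
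\end{proof}

Now let $G$ have a unit, let $A=\C[G]$, and suppose that $f\ne0$ and $f(x_1\cdots x_n)=\sum_{i=1}^ku_iv_i$. Name the factors so that $x_n$ is among the variables of $v_i$, and extend each factor multilinearly in its own variables. The identity then holds on $A^n$, so $f\cdot a_1\cdots a_{n-1}=0$ whenever all $u_i$ vanish. Thus $f$ is killed by $k$ forms. By Lemma \ref{lforms} there are irreducible representations $\pi_1,\dots,\pi_t$, with kernels $I_1,\dots,I_t$, such that
\begin{equation}\label{ekill}
f\cdot I_1\cdots I_t=0.
\end{equation}
Equivalently, $f$ vanishes on the ideal $I_1\cdots I_t$. We take $t$ as small as possible.

Each $\pi_i$ is then continuous. Indeed, by minimality there are $a\in I_1\cdots I_{i-1}$ and $b\in I_{i+1}\cdots I_t$ with $f(ab)\ne0$. The function $\phi(x)=f(axb)$ is continuous on $G$, is not zero, and vanishes on $I_i$. So $\phi(x)=\operatorname{tr}(C\pi_i(x))$ with $C\ne0$. As $\pi_i$ maps $A$ onto the matrix algebra, every entry of $\pi_i(x)$ has the form $\phi(a'xb')$ with $a',b'\in A$.

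\begin{proof}[Proof of Theorem \ref{t1}]
Let $f\ne0$ and let $f(x_1\cdots x_n)$ be decomposable. If $G$ has a unit, then \eqref{ekill} shows that $f$ vanishes on $I_\pi^t$ for the continuous representation $\pi=\pi_1\oplus\dots\oplus\pi_t$.

If $G$ has no unit, adjoin one as an isolated point $1$, and extend $f$ and the factors $u_i,v_i$ by zero. The difference $f(x_1\cdots x_n)-\sum u_iv_i$ vanishes unless some $x_j$ equals $1$. Split it according to the least such $j$. Each piece is the indicator of $x_j=1$ times a function of the other variables. So the extended function $f(x_1\cdots x_n)$ is decomposable. We apply the previous case and restrict $\pi$ to $G$.

Conversely, let $f$ vanish on $I_\pi^t$, and let $n\ge\max(t,2)$. Choose a basis $e_1,\dots,e_r$ of $\C[G]$ modulo $I_\pi$, with coordinate functions $c_j$. Then $y_i=x_i-\sum_jc_j(x_i)e_j\in I_\pi$, so $f(y_1\cdots y_n)=0$. In the expansion of this identity, every term other than $f(x_1\cdots x_n)$ is some $c_j(x_i)$ times a function independent of $x_i$.
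\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\Phi=\gamma$, or let $\Phi=\delta$ with $V_f$ balanced. By Lemma \ref{lbasic}(iii) it is enough to prove that $\Phi(V_f)\le k$. We reduce this to the finite dimensional case.

Put $I=I_1\cap\dots\cap I_t$. Let $\mathcal B$ be the directed family of finitely generated subalgebras $B\subset A$ that contain $1$ and map onto $A/I$. On each such $B$ the $\pi_i$ remain irreducible, and inequivalent ones remain inequivalent.

The module $f\cdot B$ is finite dimensional. To see this, choose a finite dimensional subspace $L\subset B$ that contains $1$, generates $B$, and maps onto $A/I$. With $K=L^2\cap I$ we have $L^2\subset L+K$, and hence $B=\sum_{j\ge0}L(KL)^j$. By \eqref{ekill}, the terms with $j\ge t$ annihilate $f$.

Over $B$, the function $f$ is still killed by $k$ forms. If $V_f$ is balanced over $A$, it is balanced over $B$, and so is its submodule $f\cdot B$. By Lemma \ref{lforms}, $f\cdot B$ has an optimal chain $(M_i^B)$ of cost at most $k$. Its length $s$ is at most $k$, and its representations $\sigma_1,\dots,\sigma_s$ are among the $\pi_i$. Let $\nu_i$ be the minimum of $\dim\sigma_i$ and the multiplicity of the $i$th layer. There are only finitely many possibilities for $(\sigma_i,\nu_i)_{i\le s}$.

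Take an ultrafilter on $\mathcal B$ containing all the sets $\{B:B\supset B_0\}$. With respect to it, the sequence $(\sigma_i,\nu_i)_{i\le s}$ is the same for almost all $B$, and each $a\in A$ lies in almost all $B$. Let $M_i$ be the set of all limits $\lim_B\phi^B$ along the ultrafilter, where $\phi^B\in M_i^B$ for almost all $B$, and the $\phi^B$ form a bounded family in some finite dimensional subspace of $V_f$. Then the $M_i$ form a decreasing sequence of $A$-submodules, with $M_0=V_f$, $M_s=0$ and $M_{i-1}I_{\sigma_i}\subset M_i$.

Suppose that $\nu_i<\dim\sigma_i$. Take elements $\phi_j=\lim_B\phi_j^B$ $(j=1,\dots,r)$ of $M_{i-1}$, where $r>\nu_i\dim\sigma_i$. For almost all $B$ there is a unit vector $z^B\in\C^r$ with $\sum_jz_j^B\phi_j^B\in M_i^B$. The limit $z$ of these vectors is nonzero, and $\sum_jz_j\phi_j\in M_i$. So the multiplicity of $M_{i-1}/M_i$ is at most $\nu_i$. It follows that the chain $(M_i)$ has cost at most $k$.
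\end{proof}

\section{Proof of Theorem \ref{t4}}

Let $\mathcal D$ be the set of $f\in C(G)$ for which $f(x_1+\dots+x_n)$ is decomposable. It is a translation invariant linear space, closed under multiplication by exponentials. We use the fact that a generalized polynomial of degree $d$ is a sum of homogeneous parts $\Lambda_j(x,\dots,x)$, $0\le j\le d$, where $\Lambda_j$ is symmetric and $j$-additive \cite[Theorem 3]{Dj}.

\emph{Sufficiency.} By multiadditivity, $p_j(x_1+\dots+x_n)$ is a finite sum of functions each depending on at most $\deg p_j$ variables. Choose one summand for each $j$, and connect its variables by a tree. The union of these trees has at most $n-2$ edges, so it is a disconnected graph on $x_1,\dots,x_n$. The product of the chosen summands therefore splits along a component of this graph. Hence $m\,p_1\cdots p_r\in\mathcal D$.

\emph{Necessity.} Let $0\ne f\in\mathcal D$. The representations in \eqref{ekill} are now exponentials. By the Chinese remainder theorem, $f$ is a sum of functions $\phi\in V_f\subset\mathcal D$, each annihilated by $I_m^t$ for some exponential $m$. The ideal $I_m$ acts by linear combinations of the operators $\phi\mapsto\phi(\cdot+h)-m(h)\phi$, and these send $pm$ to $m(h)\,m\,\Delta_hp$. So $\phi/m$ is a generalized polynomial belonging to $\mathcal D$. We may thus assume that $f$ is itself a generalized polynomial.

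Let $P$ and $R$ be the algebras of continuous generalized polynomials on $G$ and $G^n$. For $p\in R$ and integers $k_i$ we have a finite expansion
$$p(k_1x_1,\dots,k_nx_n)=\sum_\alpha k_1^{\alpha_1}\cdots k_n^{\alpha_n}\,p_\alpha(x_1,\dots,x_n),$$
and $p_\alpha\in R$ by interpolation. This grades $R$ by multidegrees $\alpha$, and hence by total degree $|\alpha|$. In the same way $P$ is graded by degree. Write $P_+$ and $R_+$ for the ideals spanned by the homogeneous elements of positive degree.

We apply a theorem of Erman, Sam and Snowden \cite[Theorem 1.2]{ESS}. \emph{Let $R$ be a commutative nonnegatively graded algebra with $R_0=\C$. Suppose that for each nonzero homogeneous $p\in R_+$ there is a homogeneous derivation $\partial$ of negative degree with $\partial p\ne0$. Then $R$ is the polynomial ring in any family of homogeneous elements that gives a basis of $R_+/R_+^2$.} Our algebra satisfies the hypothesis. Indeed, for $a\in G^n$ let $\partial_ap(x)$ be the coefficient of $k$ in the polynomial $k\mapsto p(x+ka)$. Then $\partial_a$ is a derivation of $R$ of degree $-1$, and $\partial_ap(a)=(\deg p)\,p(a)$ for homogeneous $p$.

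Choose homogeneous $h_i\in P$, of degrees $d_i$, that give a basis of $P_+/P_+^2$. By induction on the degree they generate $P$, so $f=Q((h_i)_i)$ for some polynomial $Q$. Splitting by multidegree, write
$$h_i(x_1+\dots+x_n)=\sum_{|\alpha|=d_i}h_{i,\alpha},\qquad\text{so that}\qquad
h_{i,\alpha}(x,\dots,x)=\frac{d_i!}{\alpha_1!\cdots\alpha_n!}\,h_i(x).$$
The $h_{i,\alpha}$ are linearly independent modulo $R_+^2$. For a relation among them splits into relations with fixed $\alpha$, and restricting such a relation to the diagonal gives a relation among the $h_i$ modulo $P_+^2$. We extend the $h_{i,\alpha}$ to a family of multihomogeneous elements giving a basis of $R_+/R_+^2$. Then $R$ is the polynomial ring in these generators.

The \emph{support} of a generator of multidegree $\alpha$ is $\{l:\alpha_l>0\}$. Call a monomial in the generators \emph{split} if there is a set $\emptyset\ne E\subsetneq\{1,\dots,n\}$ such that the support of each factor lies in $E$ or in its complement. An element of $R$ that depends only on the variables indexed by $E$ involves only generators supported in $E$. By Lemma \ref{lres}, the function
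\begin{equation}\label{eQ}
f(x_1+\dots+x_n)=Q\Bigl(\Bigl(\sum_\alpha h_{i,\alpha}\Bigr)_i\Bigr)
\end{equation}
has a decomposition whose factors belong to $R$. Hence all its monomials are split.

Suppose that $Q$ contains a monomial $h_{i_1}\cdots h_{i_r}$ with $\sum_j(d_{i_j}-1)\ge n-1$. Put $b_0=1$ and $b_j=\min(n,b_{j-1}+d_{i_j}-1)$, so that $b_r=n$. Choose multidegrees $\alpha^{(j)}$ with $|\alpha^{(j)}|=d_{i_j}$ and support $\{b_{j-1},\dots,b_j\}$. Consecutive supports overlap, and together they cover $\{1,\dots,n\}$. So the monomial $\prod_jh_{i_j,\alpha^{(j)}}$ is not split. In \eqref{eQ} it arises only from $h_{i_1}\cdots h_{i_r}$, and its coefficient is a positive integer multiple of the coefficient of that monomial in $Q$. This is a contradiction. Thus every monomial of $Q$ satisfies $\sum_j(d_{i_j}-1)\le n-2$, and the theorem follows. \hfill$\square$

\medskip
In the example after Theorem \ref{t4}, the biadditive form of $q$ has infinite rank, so $q\notin P_+^2$. We may therefore take $q$ as one of the $h_i$, and the proof shows that $q^r\in\mathcal D$ exactly when $r\le n-2$.

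\end{document}
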